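\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step~#1.}\ \emph{#2}\ }
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}

\begin{document}

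\title{Boundary singularities for the Lane--Emden equation\\ beyond the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct positive very weak solutions of $\Delta u+u^p=0$ with zero
Dirichlet data in an arbitrary smooth bounded domain of $\R^N$. For every
compact boundary submanifold of normal dimension $n\ge2$, and every
$(n+1)/(n-1)<p<(n+2)/(n-2)$ outside a discrete set depending only on $n$,
there are solutions that blow up exactly along the submanifold, with the
homogeneous profile. No stability or tangential non-degeneracy assumption is
made. A second construction prescribes the same singular set for all
$(N+1)/(N-1)<p<(n+1)/(n-1)$ and also applies to open pieces of the boundary.
It follows that unbounded very weak solutions exist in every smooth bounded
domain for every $p\ge(N+1)/(N-1)$, which is the optimal range.
\end{abstract}

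\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded smooth domain and let $p>1$.
This paper concerns solutions of
\begin{equation}\label{LE}
\Delta u+u^p=0,\quad u>0\quad\text{in }\Omega,\qquad
u=0\quad\text{on }\partial\Omega,
\end{equation}
that are smooth in $\Omega$ and unbounded near a part of the boundary. Put
$d(x)=\dist(x,\partial\Omega)$. As in \cite{dmp}, a positive function
$u\in C^\infty(\Omega)$ is a \emph{very weak solution} if $u$ and $d\,u^p$ are
integrable and
\begin{equation}\label{vw}
\int_\Omega(u\Delta\zeta+u^p\zeta)\,dx=0
\qquad\text{for all }\zeta\in C^2(\overline\Omega)\text{ with }
\zeta|_{\partial\Omega}=0 .
\end{equation}
Its \emph{singular set} consists of the boundary points near which it is
unbounded. Throughout, submanifolds are smooth, compact, embedded and without
boundary, and
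\[
p_n^-=\frac{n+1}{n-1},\qquad p_n^+=\frac{n+2}{n-2},\qquad
p_1^-=p_2^+=\infty,\qquad a=\frac2{p-1}.
\]

Interior singularities were constructed in \cite{pac,cl,mp}. In particular,
Mazzeo and Pacard \cite{mp} showed that an interior submanifold of codimension
$n\ge3$ can be prescribed as a singular set whenever $n/(n-2)<p<p_n^+$.
Their building block is radial, and its linearization reduces to ordinary
differential equations.

At the boundary there are no singularities when $p<p_N^-$, since very weak
solutions are then classical \cite{bt,qs}. Let $S\subset\partial\Omega$ be a
submanifold of dimension $k\le N-2$ and put $n=N-k$. Del Pino, Musso and Pacard
\cite{dmp} found solutions with singular set $S$ when $p$ equals or slightly
exceeds $p_n^-$. In the normal variables, the model for $p>p_n^-$ is
\begin{equation}\label{half}
\Delta U+U^p=0,\quad U>0\quad\text{in }\R^n_+,\qquad
U=0\quad\text{on }\partial\R^n_+\setminus\{0\}.
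\end{equation}
For $p_n^-<p<p_n^+$ this problem has exactly one homogeneous solution
\[
u_\infty(X)=r^{-a}\phi_p(\theta),\qquad r=|X|,\quad
\theta=X/r\in\Sigma:=S^{n-1}_+,
\]
by a theorem of Bidaut-V\'eron, Ponce and V\'eron \cite[Theorem~1.1]{bpv}.
The building block of the construction, called a \emph{cell}, is a solution of
\eqref{half} that behaves like $u_\infty$ at the origin and decays faster at
infinity.

Ao, Katayama and Wei \cite{akw} recently proved that cells exist for all
$p_n^-<p<p_n^+$ when $n\ge3$, and glued them under a non-degeneracy
hypothesis. For points the hypothesis, H(i), concerns the operator
$\Delta_X+pU^{p-1}$, and they verify it outside a locally finite set of
exponents. For $k\ge1$ they need a stronger hypothesis, H(ii), on the operator
$\Delta_Y+\Delta_X+pU^{p-1}$ in $\R^k\times\R^n_+$. They verify H(ii) only on
the initial interval where $u_\infty$ is stable and slightly past its endpoint.
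Song and Zou \cite{sz} obtained cells for all $n\ge2$, and used degree theory
to settle the case of points for all $p_N^-\le p<p_N^+$. They note that their
method does not reach general submanifolds. Thus, for $k\ge1$ and $p>p_n^-$,
existence has been known only on an initial interval of exponents.

Our first theorem dispenses with H(ii) and includes the normal dimension two.
In its statement $(y,X)$ are the Fermi coordinates of Section~\ref{s:fermi}.

\begin{theorem}\label{thm1}
For each $n\ge2$ there is a set $\mathcal E_n\subset(p_n^-,p_n^+)$, which has
finitely many points in $(p_n^-,p']$ for every $p'<p_n^+$, with the following
property. Let $N>n$, let $\Omega\subset\R^N$ be a bounded smooth domain, let
$S\subset\partial\Omega$ be a submanifold of dimension $k=N-n$, and let
\[
\frac{n+1}{n-1}<p<\frac{n+2}{n-2},\qquad p\notin\mathcal E_n .
\]
Then \eqref{LE} has infinitely many very weak solutions
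$u\in C^2(\overline\Omega\setminus S)$ such that, for some $c>0$,
\begin{equation}\label{profile}
u(y,X)=|X|^{-a}\phi_p(X/|X|)\bigl(1+O(|X|^c)\bigr)\qquad\text{as }X\to0,
\end{equation}
uniformly in $y\in S$. In particular $u\to+\infty$ non-tangentially at every
point of $S$.
\end{theorem}

The set $\mathcal E_n$ consists of the exponents for which no cell is regular
in the sense of Definition~\ref{def}. Regularity is a condition in $\R^n_+$
alone and plays the role of H(i). One would like Theorem~\ref{thm1} to hold
with $\mathcal E_n=\emptyset$. We do not prove this, and we do not know whether
$\mathcal E_n$ has any element.

The second theorem treats the exponents below $p_n^-$. It has no exceptional
set, and it allows $S=\partial\Omega$, in which case there is no upper bound
on $p$.

\begin{theorem}\label{thm2}
Let $\Omega\subset\R^N$ be a bounded smooth domain, let
$S\subset\partial\Omega$ be a submanifold of dimension $1\le k\le N-1$, put
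$n=N-k$, and let $p_N^-<p<p_n^-$. If $K$ is the closure of a nonempty
relatively open subset of $S$, then \eqref{LE} has a very weak solution
$u\in C^2(\overline\Omega\setminus K)$ whose singular set is exactly $K$.
\end{theorem}

Together with the results quoted above, the two theorems give the following.

\begin{corollary}\label{cor}
Let $\Omega\subset\R^N$, $N\ge2$, be a bounded smooth domain.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Problem \eqref{LE} has an unbounded very weak solution if and only if
$p\ge(N+1)/(N-1)$.
\item A submanifold $S\subset\partial\Omega$ of dimension $1\le k\le N-2$ is
the singular set of a very weak solution for every
$p\in(p_N^-,p_{N-k}^+)\setminus\mathcal E_{N-k}$.
\end{enumerate}
\end{corollary}

Part (i) includes star-shaped domains with $p\ge p_N^+$, where \eqref{LE} has
no classical solution. To our knowledge it is new for large $p$ even in a ball
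of dimension $N\ge3$.

Let us describe the proofs. Hypothesis H(ii) serves to exclude certain positive
eigenvalues of $\Delta_X+pU^{p-1}$. We allow such eigenvalues. When the cell is
concentrated at scale $\ve$, they may resonate with the tangential frequencies
of $S$, and a uniformly bounded right inverse can no longer be expected.
Resonance of this kind was first handled by Malchiodi and Montenegro
\cite{mm}; see also \cite{mmp}. We adopt their scheme: build an approximate
solution of arbitrarily high order, and invert the linearized operator with a
polynomial loss for selected values of $\ve$. In those works the selection
comes from the motion of eigenvalues. Here the operator is in general
unbounded below, and we work only with its symmetry on test functions. A virial
identity shows that its $\ve$-derivative has a definite sign on approximate
kernel elements. Approximate kernel elements at different scales are therefore
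linearly independent, and Weyl's law limits their number. The use of a pair of
dual weights at $S$ goes back to \cite{mp}.

The proof of Theorem~\ref{thm2} does not use cells. We start from a solution
with a small positive measure on $S$ as boundary datum and replace that measure
by a fine array of concentrated ones. The concentration is tuned so that the
nonlinear term takes over a fixed fraction of the boundary mass, while the
solution hardly changes away from $K$. After infinitely many steps no boundary
mass is left. An inductive construction that adds singular pieces one at a time
appears in \cite[Theorem~1.3]{dmp}.

Section~\ref{s:prelim} collects preliminary estimates, and
Section~\ref{s:cells} shows that regular cells exist outside a discrete set of
exponents. Sections~\ref{s:approx}--\ref{s:glue} prove Theorem~\ref{thm1}.
Theorem~\ref{thm2} and Corollary~\ref{cor} are proved in Section~\ref{s:low},
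which depends only on Section~\ref{s:green}.

\section{Green potentials and the linearized profile operator}\label{s:prelim}

\subsection{Estimates for Green potentials}\label{s:green}

In this subsection the domain is either $\Omega$, with a submanifold
$S\subset\partial\Omega$ of dimension $N-n$ and a function $\rho$ comparable to
$\dist(\cdot,S)$, or $\R^n_+$, with $N=n$, $S=\{0\}$ and $\rho=r$. We write $G$
for the Dirichlet Green function and the Green operator. We use the classical
bounds \cite{zhao,cz}
\begin{equation}\label{green}
G(x,z)\le C\frac{d(x)}{|x-z|^{N-1}},\qquad
G(x,z)\le C\frac{d(x)d(z)}{|x-z|^N}.
\end{equation}
The second can be reversed when $|x-z|\ge c\max\{d(x),d(z)\}$. Integrating the
first bound where $|x-z|\lesssim t$ and the second elsewhere gives
\begin{equation}\label{shell}
G\bigl[t^{-2}\one_{\{t\le\rho\le2t\}}\bigr]
\le C\,\frac d\rho\,\min\Bigl\{\frac\rho t,\Bigl(\frac t\rho\Bigr)^{n-1}\Bigr\}.
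\end{equation}
Let $\varpi(\rho)>0$ be a weight such that $\rho\varpi'/\varpi$ stays in a
compact subset of $(1-n,1)$. Summing over dyadic $t$ yields
\begin{equation}\label{weight}
G[\rho^{-2}\varpi]\le C\varpi\,d/\rho .
\end{equation}
A harmonic function that is $O(\varpi)$ and vanishes on the boundary outside
$S$ is zero, by Green's formula with a cutoff.

From here to the end of Section~\ref{s:glue} we assume $n\ge2$ and
$p_n^-<p<p_n^+$, that is, $(n-2)/2<a<n-1$. Put
\[
b=n-1-a,\qquad \kappa=\tfrac12\min\{1,b(p-1)\},\qquad
\Gamma_\ve=\rho^{-a}(1+\rho/\ve)^{-b},\qquad \Gamma=\Gamma_1 .
\]
Thus $\Gamma_\ve^{p-1}=\rho^{-2}(1+\rho/\ve)^{-b(p-1)}$. From \eqref{shell} and
the lower bound for $G$ we obtain, uniformly in $\ve$,
\begin{equation}\label{two}
c\,\Gamma_\ve\frac d\rho
\le G\Bigl[\Bigl(\Gamma_\ve\frac d\rho\Bigr)^p\one_{\{\rho\le\ve\}}\Bigr]
\le G[\Gamma_\ve^p]\le C\,\Gamma_\ve\frac d\rho .
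\end{equation}
For the lower bound at $x$, integrate over the points $z$ with
$d(z)\asymp\rho(z)\asymp\min\{\rho(x),\ve\}$ and $|x-z|\asymp\rho(x)$.

\subsection{The linearized profile operator}

By \cite[Theorem~1.1 and Section~3]{bpv}, $\phi_p$ is a decreasing function of
the distance to the pole of $\Sigma$, and there is no positive homogeneous
solution when $p=p_n^-$. Set
\[
V_0=p\phi_p^{p-1},\qquad \cA=-\Delta_\Sigma-V_0,\qquad
\Lambda(\gamma)=\gamma(\gamma+n-2).
\]
Let $\lambda_1<\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $\cA$, and
let $\psi_1$ be the first eigenfunction. The function $r^\gamma\psi(\theta)$ is
annihilated by $\Delta+r^{-2}V_0$ exactly when $\cA\psi=\Lambda(\gamma)\psi$.
For $n\ge3$ the next lemma is contained in \cite[Proposition~3.2]{akw}. We give
a proof that covers $n=2$ as well.

\begin{lemma}\label{l:spec}
One has $\lambda_1<\Lambda(-a)<\Lambda(-a-1)\le\lambda_2$.
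\end{lemma}

\begin{proof}
The profile satisfies $-\Delta_\Sigma\phi_p-\phi_p^p=\Lambda(-a)\phi_p$, so the
Rayleigh quotient of $\phi_p$ is less than $\Lambda(-a)$. The middle inequality
holds because $a>(n-2)/2$.

The first derivatives of $u_\infty$, restricted to $\Sigma$, solve
$-\Delta_\Sigma g-V_0g=\Lambda(-a-1)g$. If an eigenspace contains a function
that is not $O(n-1)$-invariant, it contains one that is odd under a reflection,
say in $\theta_1$. Since $-\partial_1u_\infty>0$ for $\theta_1>0$, its
eigenvalue is at least $\Lambda(-a-1)$.

For invariant eigenfunctions write $u_\infty=|X'|^{-a}Q(\xi)$, where
$X=(X',X_n)$ and $\xi=X_n/|X'|$. Then
\[
(1+\xi^2)Q''+(2a+4-n)\xi Q'+F'(Q)=0,\qquad
F(Q)=\frac{a(a+3-n)}2Q^2+\frac{Q^{p+1}}{p+1}.
\]
The function $\frac12(1+\xi^2)Q'^2+F(Q)$ has derivative
$-(2a+3-n)\xi Q'^2\le0$ and tends to zero at infinity. At a critical point of
$Q$ we therefore have $F(Q)\ge0$, hence $F'(Q)>0$ and $Q''<0$. So $Q$ has
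exactly one critical point, and $\partial_nu_\infty$ changes sign exactly once
along a meridian. A sign-changing invariant eigenfunction then has a nodal
domain on which $\partial_nu_\infty$ does not vanish. Its eigenvalue is thus at
least $\Lambda(-a-1)$.
\end{proof}

It follows that
\[
\cG=\cG_p=\bigl\{\gamma<-\tfrac{n-2}2:\lambda_1<\Lambda(\gamma)<\lambda_2\bigr\}
\]
is an open interval containing $-a$. It contains no real part of an indicial
root, and both roots of $\Lambda(\gamma)=\lambda_1$ have real part at least
$\sup\cG$. Separation of variables inverts $\Delta+r^{-2}V_0$ on functions of
size $r^\gamma$, with one kernel for all $\gamma\in\cG$. A cutoff and a Neumann
series then give the following standard fact.
\begin{enumerate}[label=(W)]
\item Let $\Delta\Phi+r^{-2}(V_0+W)\Phi=0$ near the origin or near infinity,
with zero Dirichlet data and $\sup|W|$ small. If $\Phi=O(r^\gamma)$ with
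$\gamma\in\cG$, then $\Phi=O(r^{\gamma'})$ for $\gamma'\in\cG$. The smallness
and the constants are uniform for $\gamma,\gamma'$ in a compact subset of
$\cG$. The same holds with $V_0$ replaced by $0$ and $\cG$ by $(1-n,1)$.
\end{enumerate}

\subsection{Bounded solutions on the cylinder}

With $t=\log r$ and $w=r^aU$, problem \eqref{half} becomes
\begin{equation}\label{cyl}
w_{tt}-(2a+2-n)w_t+\Delta_\Sigma w+\Lambda(-a)w+w^p=0
\quad\text{in }\R\times\Sigma,
\end{equation}
with zero lateral data. The energy
\[
E(t)=\int_\Sigma\Bigl(\tfrac12\bigl(|\nabla_\theta w|^2-w_t^2-\Lambda(-a)w^2\bigr)
-\frac{w^{p+1}}{p+1}\Bigr)
\]
satisfies $E'=-(2a+2-n)\int_\Sigma w_t^2$. We denote by $E_p>0$ the energy of
$\phi_p$. The following facts are also used in \cite{akw,sz}.

\begin{lemma}\label{l:cyl}
For $p$ in a compact subset of $[p_n^-,p_n^+)$, the bounded nonnegative
solutions of \eqref{cyl} are uniformly bounded, and precompact in
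$C^2_{\rm loc}(\R\times\overline\Sigma)$. Each nonstationary one tends to
$\phi_p$ as $t\to-\infty$ and to $0$ as $t\to+\infty$. The profile $\phi_p$ is
continuous in $p$, and the uniform bound tends to zero as $p\downarrow p_n^-$.
\end{lemma}

\begin{proof}
Rescaling at a point where $w$ is nearly maximal, and using the Liouville
theorems in $\R^n$ and $\R^n_+$ \cite{gs1,gs2}, gives the bound. Elliptic
estimates give compactness. The energy identity shows that $w_t\in L^2$, so
limits of translates at either end are stationary. The stationary solutions are
$0$ and $\phi_p$, with energies $0<E_p$, and this determines the two limits.
When $p=p_n^-$ the only stationary solution is $0$, hence so is the only
bounded one. This proves the last assertion by compactness. Finally, testing
with $\theta_n$ gives $\max\phi_p^{p-1}\ge n-1-\Lambda(-a)>0$, so continuity of
$\phi_p$ follows from compactness and uniqueness.
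\end{proof}

\section{Analytic continuation of half-space cells}\label{s:cells}

Fix $\alpha=\frac12\min\{1,p-1\}$. Let $C^{j,\alpha}_{\delta,\nu}$ be the
H\"older space on $\overline{\R^n_+}\setminus\{0\}$, with scale-invariant
seminorms, of functions of size $r^\delta$ at the origin and $r^\nu$ at
infinity. For $j=2$ we include the Dirichlet condition.

\begin{definition}\label{def}
A \emph{cell} is a solution $U$ of \eqref{half} such that $r^aU\to\phi_p$ as
$r\to0$ and $r^aU\to0$ as $r\to\infty$, uniformly in $\theta$. Put
$V=pU^{p-1}$. The cell is \emph{regular} if it is $O(n-1)$-invariant and there
is $\sigma\in(0,\frac12)$, with $\delta:=-a+\sigma\in\cG$, such that
\begin{equation}\label{onto}
\Delta+V:C^{2,\alpha}_{\delta,\nu}\longrightarrow C^{0,\alpha}_{\delta-2,\nu-2}
\end{equation}
is onto for all $\nu\in(1-n,1-n+\kappa)$.
\end{definition}

\begin{proposition}\label{p:generic}
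Let $n\ge2$ and $p'<p_n^+$. A regular cell exists for all but finitely many
$p\in(p_n^-,p']$.
\end{proposition}

For $n\ge3$ this is, in dual form, the generic non-degeneracy result of
\cite[Section~5]{akw}, and we use the same continuation principle. The
compactness and index arguments are close to those of \cite{sz}. The integral
formulation below keeps the proof short and includes $n=2$.

\subsection{The integral equation and compactness}

Fix $J=[p_1,p_2]\subset(p_n^-,p_n^+)$, and $\sigma\in(0,\frac12)$ such that
$-a+3\sigma\in\cG_p$ for all $p\in J$. Let $\cX$ be the Banach algebra of
bounded continuous functions $h$ on $\overline{\R^n_+}\setminus\{0\}$ for which
there is $h_0\in C(\overline\Sigma)$ with $|h-h_0(\theta)|\le Cr^\sigma$ for
$r\le1$. Put $\cX^0=\{h:h_0=0\}$ and $\cX_+=\{h:\inf h>0\}$. We look for cells
of the form $U=\Gamma\theta_nh$, and define
\begin{gather*}
\cK_ph=(\Gamma\theta_n)^{-1}G\bigl[(\Gamma\theta_n)^ph\bigr],\qquad
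\cM(U)=\int_{\R^n_+}X_nU^p,\\
\cF(p,h)=\bigl(h-\cK_p(h^p),\ \cM(\Gamma\theta_nh)-1\bigr).
\end{gather*}
By \eqref{two}, and by \eqref{weight} with $\varpi=r^{-a+\sigma}$, the operator
$\cK_p$ is bounded on $\cX$, with
\[
(\cK_ph)_0=\theta_n^{-1}\bigl(-\Delta_\Sigma-\Lambda(-a)\bigr)^{-1}(\theta_n^ph_0).
\]
The same estimates hold for complex $p$ near $J$. Here one uses that $a+b=n-1$,
so that $|\Gamma|\asymp r^{1-n}$ at infinity for all such $p$. Thus
$p\mapsto\cK_p$ is locally bounded and weakly holomorphic, hence analytic. Since
$h^p=\exp(p\log h)$, the map $\cF$ is real analytic on $J\times\cX_+$.

The dilation $U\mapsto\lambda^aU(\lambda\,\cdot)$ multiplies $\cM$ by
$\lambda^{-b}$, so the condition $\cM=1$ only fixes the scale. Every zero of
$\cF$ gives a cell, because $\theta_nh_0$ is a positive stationary solution of
\eqref{cyl}.

\begin{lemma}\label{l:compact}
Every cell satisfies $U\asymp\Gamma\theta_n$, and
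$U-u_\infty=O(r^\gamma\theta_n)$ at the origin for all $\gamma\in\cG$. For
$p\in J$ the cells with $\cM=1$ are exactly the zeros of $\cF$, and these zeros
form a compact subset of $J\times\cX_+$.
\end{lemma}

\begin{proof}
Take cells $U_j$ with exponents $p_j\to p$, dilated so that the energy of
$w_j$ at $t=0$ equals $E_{p_j}/2$. By Lemma~\ref{l:cyl}, a subsequence converges
locally to a cell. If $t_j\to-\infty$, monotonicity of the energy shows that any
limit of $w_j(\cdot+t_j)$ has constant energy $E_p$, and so equals $\phi_p$. In
the same way the limit is $0$ if $t_j\to+\infty$. Hence the limits of $w_j$ at
both ends are attained uniformly in $j$.

We may therefore apply (W) to $U_j-r^{-a_j}\phi_{p_j}$ at the origin and to
$U_j$ at infinity, where $a_j=2/(p_j-1)$. With boundary gradient estimates, this
gives the uniform bounds
\[
|U_j-r^{-a_j}\phi_{p_j}|\le Cr^\gamma\theta_n\quad(r\le1),\qquad
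U_j\le Cr^{\gamma'}\quad(r\ge1)
\]
for any fixed $\gamma\in\cG_p$ and $\gamma'>1-n$. Choose $\gamma'$ with
$\gamma'p<-n-1$. By \eqref{weight} and the uniqueness stated after it,
$U_j=G[U_j^{p_j}]$. Now \eqref{shell} and the lower bound in \eqref{two} give
$h_j:=U_j/(\Gamma\theta_n)\asymp1$, uniformly in $j$. In particular
$\cM(U_j)\asymp1$, so the same bounds hold if we normalize by $\cM(U_j)=1$
instead.

The functions $h_j$ converge locally uniformly, $(h_j)_0$ converges, and
$|h_j-(h_j)_0|\le Cr^{2\sigma}$ for $r\le1$. In the formula
$h_j=\cK_{p_j}(h_j^{p_j})$, the very small and the very large shells contribute
uniformly little on $\{r\ge1\}$, by \eqref{shell}. So the convergence is uniform
there too, and $h_j$ converges in $\cX$.
\end{proof}

\subsection{The Fredholm property}

\begin{lemma}\label{l:fred}
At every zero of $\cF$, the derivative $D_h\cF$ is Fredholm of index zero. If
it is invertible, then \eqref{onto} is onto.
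\end{lemma}

\begin{proof}
Let $\mathcal T=I-p\cK_ph^{p-1}$ be the first component of $D_h\cF$. It
preserves $\cX^0$. On $\cX/\cX^0=C(\overline\Sigma)$ it is a compact
perturbation of the identity. It is injective there, and so invertible, because
$\Lambda(-a)$ is not an eigenvalue of $\cA$.

Under $h\mapsto\Gamma\theta_nh$, the operator $\mathcal T$ becomes $I-GV$. Let
$\delta=-a+\sigma$ and $\nu\in(1-n,1-n+\kappa)$. Since
$V\le Cr^{-2}(1+r)^{-2\kappa}$, the square of $GV$ maps the weighted sup-norm
space $C^0_{\delta,\nu}$ into each of its invariant subspaces
$\Gamma\theta_n\cX^0$ and $C^{2,\alpha}_{\delta,\nu}$. Therefore $I-GV$ has the
same kernel and isomorphic cokernels in these three spaces. As $\Delta$ is an
isomorphism between the spaces in \eqref{onto}, the kernel and cokernel of
$\mathcal T|_{\cX^0}$ are those of \eqref{onto}.

By the theory of elliptic problems in cones \cite{mapl,kmr}, the operator
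$\Delta+\tau V$, $0\le\tau\le1$, is Fredholm between these spaces unless
$\delta$ is the real part of an indicial root at the origin. Its index rises by
one when a simple root crosses the line $\operatorname{Re}\gamma=\delta$ from
left to right. Since $\delta<-(n-2)/2$, a crossing occurs exactly when
$\Lambda(\delta)$ is an eigenvalue of $-\Delta_\Sigma-\tau V_0$. These
eigenvalues decrease strictly in $\tau$, starting from values at least
$n-1>\Lambda(\delta)$. Because $\lambda_1<\Lambda(\delta)<\lambda_2$, there is
exactly one crossing, and it is from left to right.

Thus $\mathcal T$ has index one, and $D_h\cF$ has index zero. If $D_h\cF$ is
invertible, then $\mathcal T$ is onto on $\cX$. Being invertible on the
quotient, it is onto on $\cX^0$.
\end{proof}

\subsection{The initial branch and its continuation}

\begin{lemma}\label{l:start}
If $p$ is close enough to $p_n^-$, there is exactly one cell with $\cM=1$, and
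$D_h\cF$ is invertible at it.
\end{lemma}

\begin{proof}
A cell exists for $p$ near $p_n^-$ by \cite[Proposition~1.1]{dmp}. By
Lemma~\ref{l:cyl}, we may assume that $b\le\frac12$ and that all cells satisfy
$V\le\eta r^{-2}$, with $\eta$ as small as we wish.

Suppose that $\Delta\Phi+W\Phi=0$ with zero Dirichlet data,
$|W|\le\eta r^{-2}$ and $|\Phi|\le Cr^{-a}$. We claim that if $\Phi$ vanishes at
an interior point $X_0$, then $\Phi\equiv0$. By scaling take $|X_0|=1$. Put
$\varpi=r^{1-n}\max\{r,1/r\}^{1/2}$ and $A=\sup|\Phi|/\varpi<\infty$. The
exponents $1-n\pm\frac12$ are not indicial for the Laplacian. Treating the
parts of $W\Phi$ in $\{r<1\}$ and $\{r>1\}$ separately, we find $\Psi$ with
$-\Delta\Psi=W\Phi$ and $|\Psi|\le C\eta A\varpi\theta_n$. The harmonic function
$\Phi-\Psi$ is $O(\varpi)$, so it equals $cX_nr^{-n}$ for some $c$. Evaluation
at $X_0$ gives $|c|\le C\eta A$. Hence $A\le C\eta A$, which proves the claim.

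The difference of two cells with $\cM=1$ solves such an equation and cannot
have a strict sign, so it is zero. Likewise, an element of the kernel of
$D_h\cF$ gives a solution $\Phi$ with $\int X_nU^{p-1}\Phi=0$, so it is zero.
Lemma~\ref{l:fred} completes the proof.
\end{proof}

We use the analytic continuation theorem of Dancer and Buffoni--Toland
\cite{buto} in the form given in \cite[Theorem~6.1]{cww} and
\cite[Theorem~A.2]{gh}. It reads as follows. Let $\cF$ be real analytic on an
open subset $\mathcal O$ of $\R\times\cX$, with $D_h\cF$ Fredholm of index zero
at each zero. Suppose that $\mathcal O$ is exhausted by bounded closed sets
$Q_j$, in each of which the zeros form a compact set. Let $\mathcal C_0$ be a
continuous graph of zeros with invertible $D_h\cF$ that issues from a point of
$\partial\mathcal O$. Then $\mathcal C_0$ extends to a continuous curve
$(p(s),h(s))$, $s>0$, of zeros. The curve has a local real-analytic
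reparametrization at each point, and for large $s$ it lies outside any given
$Q_j$ and outside $\mathcal C_0$.

\begin{proof}[Proof of Proposition~\ref{p:generic}]
Take $p_1$ in the interval of Lemma~\ref{l:start}, $p_2>p'$, and
$\mathcal O=(p_1,p_2)\times\cX_+$. Let $\mathcal C_0$ be the graph given by
Lemma~\ref{l:start} to the right of $p_1$. The hypotheses hold by
Lemmas~\ref{l:compact} and~\ref{l:fred}. Compactness forces $p(s)$ to tend to
$p_1$ or to $p_2$ as $s\to\infty$, and uniqueness near $p_1$ excludes the first
case. So the curve passes over every $p\in(p_1,p_2)$.

On $\mathcal C_0$ the derivative is invertible and, by uniqueness, the cells are
$O(n-1)$-invariant. Invariance propagates through the analytic charts to the
whole curve. By the analytic Fredholm theorem, applied chart by chart, $D_h\cF$
is invertible except at a locally finite set of parameters $s$. The preimage of
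a compact subinterval of $(p_1,p_2)$ under $s\mapsto p(s)$ is compact. Hence
only finitely many exponents in that subinterval lack a regular cell. The
exponents near $p_n^-$ are covered by Lemma~\ref{l:start}.
\end{proof}

\section{Geometry and approximate solutions}\label{s:approx}

In Sections~\ref{s:approx}--\ref{s:glue} we fix $\Omega$ and $S$ as in
Theorem~\ref{thm1}, and a regular cell $U$ with its numbers $\sigma$ and
$\delta$.

\subsection{Fermi coordinates}\label{s:fermi}

A point near $S$ is described by $(y,X)$ with $X=(X',X_n)$. Here $y\in S$, the
vector $X'\in T_y\partial\Omega$ is normal to $S$, and the point lies at
distance $X_n$ along the inner normal from $\exp_y(X')\in\partial\Omega$. We
take $\rho=|X|$ in a fixed tube around $S$ and extend it to a smooth positive
function. Let $\chi=\chi(\rho)$ be a cutoff supported in the tube and equal to
one near $S$. In a local orthonormal frame,
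\begin{equation}\label{fermi}
\Delta=\Delta_X+\Delta_S+O(\rho)\nabla^2+O(1)\nabla
\end{equation}
with smooth coefficients. A change of frame acts on $X'$ through $O(n-1)$, so
$\Delta_X$ and the functions
\[
U_\ve=\ve^{-a}U(X/\ve),\qquad V_\ve=pU_\ve^{p-1}=\ve^{-2}V(X/\ve)
\]
are well defined in the tube. We write $s=\rho/\ve$. A \emph{Whitney ball} is a
set $B(x,\frac12\dist(x,S))\cap\Omega$.

\subsection{Approximate solutions of arbitrary order}

\begin{proposition}\label{p:approx}
For every $M>0$ there are functions $u_\ve\in C^2(\overline\Omega\setminus S)$,
defined for small $\ve$, with the following properties, where
$\cV_\ve=pu_\ve^{p-1}$:
\begin{gather}
c\,\Gamma_\ve\,d/\rho\le u_\ve\le C\,\Gamma_\ve\,d/\rho,\qquad
|\Delta u_\ve+u_\ve^p|\le C\ve^M\rho^{\delta-2},\label{ap1}\\
\bigl|(\ve\partial_\ve)^j(\cV_\ve-\chi V_\ve)\bigr|\le C\ve^{\kappa/2}\rho^{-2},
\qquad j=0,1,2.\label{ap2}
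\end{gather}
For fixed $\ve$ one has $u_\ve=u_\infty(X)(1+O(\rho^\sigma))$ near $S$.
\end{proposition}

The proof is a Newton iteration that ignores the tangential Laplacian. Each
step costs tangential derivatives, so we first introduce classes that control
all of them.

Let $\mathcal W$ consist of $\ve\partial_\ve$ and of the smooth vector fields
on $\overline\Omega$ that are tangent to $\partial\Omega$ and to $S$. For a
weight $\varpi(\rho,\ve)$, let $\|f\|_{j,\varpi}$ be the supremum over Whitney
balls of $\varpi^{-1}$ times the scale-invariant $C^{j,\alpha}$ norm of $f$. A
family $f$ depending on $\ve$ belongs to $\cS(\varpi)$ if
\[
\|W_1\cdots W_if\|_{0,\varpi}=O(\ve^{-\tau})\qquad
\text{for all }i\ge0,\ W_1,\dots,W_i\in\mathcal W,\ \tau>0 .
\]
The class $\cU(\varpi)$ is defined in the same way with $\|\cdot\|_{2,\varpi}$,
for functions that vanish on $\partial\Omega\setminus S$.

Weights multiply under products, and smooth functions act on uniformly bounded
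elements of $\cS(1)$. If $v\in\cU(\varpi)$, then $\rho v/d\in\cS(\varpi)$ near
$\partial\Omega$. Consequently, if $u\in\cU(\Gamma_\ve)$ and
$u\asymp\Gamma_\ve d/\rho$, then
\begin{equation}\label{quot}
v/u\in\cS(\varpi/\Gamma_\ve),\qquad
u^{p-1}\in\cS\bigl(\rho^{-2}(1+s)^{-2\kappa}\bigr).
\end{equation}
Differentiating \eqref{half} along fields tangent to the boundary and using
Schauder estimates shows that $\chi U_\ve\in\cU(\Gamma_\ve)$, with no loss
$\ve^{-\tau}$. By \eqref{fermi}, the operator $\Delta-\Delta_X$ maps functions
in $\cU(\varpi)$ that are supported in the tube into $\cS(\rho^{-1}\varpi)$. Put
\[
\omega=\Gamma_\ve\Bigl(\frac s{1+s}\Bigr)^\sigma,\qquad
\omega'=(\ve+\rho)^\kappa\omega .
\]
Then $\rho^{-1}\Gamma_\ve\le C\rho^{-2}\omega'$.

\begin{lemma}\label{l:conormal}
\textup{(i)} For $\varpi=\omega$ and $\varpi=\omega'$, the operator $G$ maps
$\cS(\rho^{-2}\varpi)$ into $\cU(\varpi)$.

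\textup{(ii)} For $f\in\cS(\rho^{-2}\omega)$ there is a function $\Phi$, of
class $\cU(\omega)$ in the tube, such that $-(\Delta_X+V_\ve)\Phi=\chi f$.
\end{lemma}

\begin{proof}
(i) The weight $\omega'$ is admissible in \eqref{weight}. So is
$\omega(1+s)^\tau$ for small $\tau>0$, and $(1+s)^\tau\le C\ve^{-\tau}$. With
Schauder estimates this bounds $v=Gf$. For $W\in\mathcal W$, the function $Wv$
vanishes on the boundary and $-\Delta Wv=Wf-[\Delta,W]v$, where the commutator
is a second-order operator with smooth coefficients. We conclude by induction.
The differentiation is justified by difference quotients along the flow of $W$,
which preserves $\Omega$ and $S$.

(ii) The kernel of \eqref{onto} is finite-dimensional and independent of $\nu$.
Let $R$ be the right inverse whose range is orthogonal to this kernel in
$L^2(\{1<r<2\})$. It is independent of $\nu$ and commutes with $O(n-1)$, so
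\[
\Phi(y,\ve\,\cdot)=-\ve^2R\bigl[(\chi f)(y,\ve\,\cdot)\bigr]
\]
does not depend on the frame. Taking $\nu=1-n+\tau$ gives the bound
$C\ve^{-2\tau}\omega$. The operator $R$ commutes with $\partial_y$, and with
$\ve\partial_\ve$ at fixed $X/\ve$. Locally, each $W\in\mathcal W$ is a
combination of these derivatives and of a field $O(\rho)\nabla_X$ tangent to the
boundary. Fields of the latter kind are handled by differentiating the equation
and applying Schauder estimates on Whitney balls.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:approx}]
\step{1}{The first approximation.}
Let $u^{(1)}=G[\chi U_\ve^p]$. By \eqref{two} and Lemma~\ref{l:compact},
$u^{(1)}\asymp\Gamma_\ve d/\rho$. Moreover
\[
-\Delta(u^{(1)}-\chi U_\ve)=[\Delta_X,\chi]U_\ve+(\Delta-\Delta_X)(\chi U_\ve)
\in\cS(\rho^{-2}\omega').
\]
Thus $u=u^{(1)}$ satisfies
\begin{equation}\label{ind}
u\asymp\Gamma_\ve d/\rho,\qquad u-\chi U_\ve\in\cU(\omega').
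\end{equation}
We shall repeatedly use
\begin{equation}\label{gain}
(1+s)^{-2\kappa}(\ve+\rho)^\kappa\le\ve^\kappa .
\end{equation}
Where $\chi=1$, the quotient $u/U_\ve$ is bounded above and below, and
$u/U_\ve-1\in\cS(\omega'/\Gamma_\ve)$. Where $\chi\ne1$ we have $s\asymp1/\ve$.
So \eqref{quot}, \eqref{ind} and \eqref{gain} give
\begin{equation}\label{pot}
pu^{p-1}-V_\ve\in\ve^\kappa\cS(\rho^{-2})\ \text{ in the tube},\qquad
u^p-\chi U_\ve^p\in\ve^\kappa\cS(\rho^{-2}\omega).
\end{equation}
For $u=u^{(1)}$ the last function is the residual $\Delta u+u^p$.

\step{2}{Improving the residual.}
Suppose that $u$ satisfies \eqref{ind} and that
$f=\Delta u+u^p\in\ve^{j\kappa}\cS(\rho^{-2}\omega)$ with $j\ge1$. Take
$\Phi\in\ve^{j\kappa}\cU(\omega)$ from Lemma~\ref{l:conormal}(ii), and put
\[
v=G[f+\chi V_\ve\Phi]\in\ve^{j\kappa}\cU(\omega).
\]
Then $|v|\le C\ve^{\kappa/2}u$, and $u+v$ again satisfies \eqref{ind}. Also
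\[
-\Delta(v-\chi\Phi)=(1-\chi^2)f+[\Delta_X,\chi]\Phi+(\Delta-\Delta_X)(\chi\Phi)
\in\ve^{j\kappa}\cS(\rho^{-2}\omega'),
\]
so $v-\chi\Phi\in\ve^{j\kappa}\cU(\omega')$. The residual of $u+v$ equals
\[
\bigl[(u+v)^p-u^p-pu^{p-1}v\bigr]+pu^{p-1}(v-\chi\Phi)+(pu^{p-1}-V_\ve)\chi\Phi .
\]
The first term is $u^p(v/u)^2$ times a smooth function of $v/u$. By
\eqref{quot}, \eqref{gain} and \eqref{pot}, all three terms belong to
$\ve^{(j+1)\kappa}\cS(\rho^{-2}\omega)$.

Since $\omega\le\ve^{-\sigma}\rho^\delta$, finitely many steps give \eqref{ap1}.
Estimate \eqref{ap2} follows from \eqref{pot}, and from \eqref{quot} where
$\chi\ne1$. The asymptotic formula follows from \eqref{ind} and
Lemma~\ref{l:compact}.
\end{proof}

\section{Linear estimates at non-resonant scales}\label{s:lin}

Let $L_\ve=\Delta+\cV_\ve$. We use the norms
\[
\|f\|_{L^q_\gamma}^q=\int\rho^{-q\gamma-n}|f|^q\,dx,\qquad
\|v\|_{W^{2,q}_\gamma}=\sum_{j=0}^2\|\nabla^jv\|_{L^q_{\gamma-j}} .
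\]
Functions in $W^{2,q}_\gamma$ are required to vanish on
$\partial\Omega\setminus S$. Constants may depend on the order $M$ in
Proposition~\ref{p:approx}, but \emph{the exponents of $\ve$ in this section do
not}.

\subsection{A right inverse near the singular set}

\begin{lemma}\label{l:local}
Let $\gamma\in\cG$ and $2\le q<\infty$. There is $c_0>0$ such that, for small
$\ve$, the operator $L_\ve$ has a right inverse $P$ on $T=\{\rho<c_0\ve\}$ with
\[
\|Pf\|_{W^{2,\bar q}_\gamma(T)}\le C\|f\|_{L^{\bar q}_{\gamma-2}(T)}
\qquad\text{for both }\bar q=2\text{ and }\bar q=q .
\]
No condition is imposed on $\{\rho=c_0\ve\}$.
\end{lemma}

\begin{proof}
We begin with the model operator on $\R^k\times\R^n_+$,
\[
r^2(\Delta_Y+\Delta_X+r^{-2}V_0)=\cD-\cA,\qquad
\cD=r^2\Delta_Y+(r\partial_r)^2+(n-2)r\partial_r .
\]
It suffices to find a right inverse of $\cD-\cA$ that is bounded on
$L^{\bar q}_\gamma$. Local elliptic estimates, summed over Whitney balls, then
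control two derivatives. In Steps 1 and 2, $\|\cdot\|$ is the norm of
$L^{\bar q}_\gamma$.

\step{1}{The higher angular modes.}
The operator $\cD$ generates a positive semigroup on $\R^k\times(0,\infty)$. We
have $\cD r^\gamma=\Lambda(\gamma)r^\gamma$ and
$\cD^*r^{-\gamma}=\Lambda(\gamma)r^{-\gamma}$, the adjoint being taken with
respect to $dY\,dr/r$. By Schur's test,
$\|e^{\tau\cD}\|\le e^{\tau\Lambda(\gamma)}$. On the complement of $\psi_1$, the
norm of $e^{-\tau\cA}$ in $L^{\bar q}(\Sigma)$ is at most
$Ce^{-\tau\lambda_2}$. Since $\Lambda(\gamma)<\lambda_2$, the operator
$-\int_0^\infty e^{\tau\cD}e^{-\tau\cA}\,d\tau$ is a bounded inverse on this
complement.

\step{2}{The first mode.}
Here we must solve $(\cD-\lambda_1)g=f$ for functions of $(Y,r)$. Let
$g_1=-(\lambda_2-\cD)^{-1}f$, which is defined by the semigroup. Then
\[
(\cD-\lambda_1)g_1=f+f_1,\qquad f_1=(\lambda_2-\lambda_1)g_1,\qquad
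\|f_1\|+\|r\nabla_Yf_1\|\le C\|f\| .
\]
Let $\varphi\in C_c^\infty(\R^k)$ equal one near zero. For each $r$, let $f_2$
be obtained from $f_1$ by the Fourier multiplier $\varphi(r\xi/R)$ in $Y$. This
is a mollification at scale $r/R$, so $\|f_1-f_2\|\le CR^{-1}\|f\|$.

Let $e(x,\xi)$, $0<x\le1$, solve
\[
(x\partial_x)^2e+(n-2)x\partial_xe-\lambda_1e=x^2|\xi|^2e,\qquad
e(1,\xi)=0,\quad\partial_xe(1,\xi)=-1,
\]
and define $g_2$ by its Fourier transform in $Y$:
\[
\widehat g_2(\xi,r)=\int_r^\infty e(r/r',r'\xi)\,\widehat f_2(\xi,r')\,\frac{dr'}{r'} .
\]
Then $(\cD-\lambda_1)g_2=f_2$. Choose $\gamma'\in\cG$ with $\gamma'>\gamma$. The
roots of $\Lambda=\lambda_1$ have real part larger than $\gamma'$, and $x^2$ is
integrable against $dx/x$. By Gronwall's inequality, $e$ and its
$\xi$-derivatives are therefore $O(x^{\gamma'})$ for bounded $\xi$. Hence the
multiplier $e(r/r',r'\xi)\varphi(r'\xi/R)$ has a convolution kernel of $L^1$
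norm at most $C_R(r/r')^{\gamma'}$. Young's inequality in $Y$ and in $\log r$
gives $\|g_2\|\le C_R\|f_1\|$.

Now $(\cD-\lambda_1)(g_1-g_2)=f+(f_1-f_2)$. For large $R$ a Neumann series,
convergent for both values of $\bar q$, gives the right inverse.

\step{3}{Transfer to the tube.}
Let $P_0$ be the resulting right inverse of $\Delta_Y+\Delta_X+r^{-2}V_0$.
Cover $S$ by normal coordinate balls of radius $\ell$ with bounded overlap. Take
a subordinate partition of unity $\varphi_i(y)$, and cutoffs $\tilde\varphi_i(y)$
equal to one on the support of $\varphi_i$. Extend $f$ by zero outside $T$ and
put $P_1f=\sum_i\tilde\varphi_iP_0(\varphi_if)$. By \eqref{fermi} and
\eqref{ap2}, the operator $L_\ve P_1-I$ has norm at most
\[
C\ell+C_\ell\,\ve+C\sup_{r\le c_0}|r^2V-V_0|+C\ve^{\kappa/2}
\]
on $L^{\bar q}_{\gamma-2}(T)$. Choose $\ell$, then $c_0$, then $\ve$ small, and
sum the Neumann series.
\end{proof}

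\subsection{Approximate kernel elements}

Let $\mathcal C$ be the space of functions in $C^2(\overline\Omega)$ that vanish
on $\partial\Omega$ and near $S$. Put
\[
\mu=-\delta-\frac{n-2}2>0,\qquad \|g\|_*=\|s^{-\mu}\rho g\|_2 ,
\]
where $\|\cdot\|_2$ is the norm of $L^2(\Omega)$. For $\zeta\in\mathcal C$,
Hardy's inequality and the bound $s\le C/\ve$ give
\begin{equation}\label{hardy}
\|\zeta/\rho\|_2\le C\|\nabla\zeta\|_2,\qquad
\|\rho g\|_2\le C\ve^{-\mu}\|g\|_* .
\end{equation}
The norms dual to $L^2_{\delta-2}$ and $L^2_\delta$ are
$\|\rho^{-\mu-1}\cdot\|_2$ and $\|\rho^{1-\mu}\cdot\|_2$. Let $\chi_1$ be a
cutoff equal to one for $\rho\le c_0\ve/2$ and to zero for $\rho\ge3c_0\ve/4$.
If $f$ is supported where $\chi_1=1$, then Lemma~\ref{l:local} with
$\gamma=\delta$ gives
\[
\int f\zeta=\int\chi_1(Pf)\,L_\ve\zeta-\int\zeta\,[\Delta,\chi_1]Pf .
\]
Taking the supremum over $f$, and using \eqref{hardy} for $\rho\ge c_0\ve/2$,
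we obtain
\begin{equation}\label{high}
\|s^{-\mu}\zeta/\rho\|_2\le C\bigl(\|L_\ve\zeta\|_*+\|\nabla\zeta\|_2\bigr).
\end{equation}

The next lemma is the substitute for H(ii). Put $B_\ve=\ve\partial_\ve\cV_\ve$.
By \eqref{ap2}, $|B_\ve|+|\ve\partial_\ve B_\ve|\le C\rho^{-2}$.

\begin{lemma}\label{l:quasi}
There are $c,C>0$ such that, for small $\ve$, every $\zeta\in\mathcal C$ with
$\|\nabla\zeta\|_2=1$ and $\|L_\ve\zeta\|_*\le\ve^{\mu+1}$ satisfies
\[
\|\zeta\|_2\ge c\ve,\qquad -\int_\Omega B_\ve\zeta^2\ge c .
\]
\end{lemma}

\begin{proof}
\step{1}{Localization at scale $\ve$.}
By \eqref{hardy}, $\|\rho L_\ve\zeta\|_2\le C\ve$. Multiplying $L_\ve\zeta$ by
$\zeta$, we get $\int\cV_\ve\zeta^2=1+O(\ve)$. Since
$\cV_\ve\le C\rho^{-2}(1+s)^{-2\kappa}$, estimates \eqref{hardy} and
\eqref{high} give a fixed $R$ such that
\begin{equation}\label{mass}
\int_{\{1/R<s<R\}}\zeta^2/\rho^2\ge c .
\end{equation}
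This proves the first assertion. Next let $\varpi=(1+s)^\eta$, with
$0<\eta\le\kappa$. Then
\[
\int|\nabla(\varpi\zeta)|^2
=\int\bigl(\cV_\ve\varpi^2+|\nabla\varpi|^2\bigr)\zeta^2-\int\varpi^2\zeta L_\ve\zeta .
\]
Here $\cV_\ve\varpi^2\le C\rho^{-2}$ and $|\nabla\varpi|\le C\eta\varpi/\rho$.
For small fixed $\eta$, Hardy's inequality absorbs the term with $\nabla\varpi$,
and we find $\|\nabla(\varpi\zeta)\|_2\le C$. As
$\rho\le C\ve^{2\eta}\varpi^2$, it follows that
\begin{equation}\label{tail}
\int\rho\bigl(|\nabla\zeta|^2+\zeta^2/\rho^2\bigr)\le C\ve^{2\eta}.
\end{equation}

\step{2}{The tangential energy is bounded below.}
Let $\nabla_S$ be the horizontal gradient in the tube, so that
$|\nabla\zeta|^2=|\nabla_X\zeta|^2+|\nabla_S\zeta|^2+O(\rho)|\nabla\zeta|^2$.
We claim that
\begin{equation}\label{tang}
\int\chi|\nabla_S\zeta|^2\ge c .
\end{equation}
Suppose that this integral tends to zero along a sequence $\ve\to0$. Cover $S$
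by balls of radius $\ve$ with bounded overlap, and let $T_i$ be the part of
$\{\chi=1\}$ over the $i$th ball. Put
\begin{gather*}
m_i=\int_{T_i\cap\{1/R<s<R\}}\frac{\zeta^2}{\rho^2},\qquad
e_i=\int_{T_i}\Bigl(|\nabla\zeta|^2+(1+s^{-2\mu})\frac{\zeta^2}{\rho^2}\Bigr),\\
t_i=\int_{T_i}\bigl(|\nabla_S\zeta|^2+\rho^2|L_\ve\zeta|^2\bigr).
\end{gather*}
Then $\sum m_i\ge c$, $\sum e_i\le C$ and $\sum t_i\to0$. So there is an index
with $m_i>0$, $e_i\le Cm_i$ and $t_i=o(m_i)$. Rescale $T_i$ by $1/\ve$ and
normalize the rescaled $m_i$ to one. By Rellich's theorem and \eqref{ap2}, we
obtain in the limit a nonzero function $\Phi(X)$, independent of the tangential
variable, with zero Dirichlet data and
\[
(\Delta+V)\Phi=0,\qquad \int_{\R^n_+}(1+r^{-2\mu})\,\Phi^2/r^2<\infty .
\]
Given $f\in C_c^\infty(\R^n_+)$, regularity of the cell provides
$\Psi\in C^{2,\alpha}_{\delta,\nu}$ with $(\Delta+V)\Psi=f$ and
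$\nu<-(n-2)/2$. Apply Green's formula to $\Phi$ and $\Psi$, with cutoffs at
$r\asymp t$. As $t\to0$ the error is $o(t^{\delta+\mu+(n-2)/2})=o(1)$, and as
$t\to\infty$ it is $O(t^{\nu+(n-2)/2})=o(1)$. Thus $\int f\Phi=0$ for all $f$.
This contradiction proves \eqref{tang}.

\step{3}{A virial identity.}
The vector field $\Xi=\chi\,X\cdot\nabla_X$ is tangent to $\partial\Omega$. Its
differential equals the projection onto the $X$-directions up to $O(\rho)$.
Rellich's identity and \eqref{tail} therefore give
\[
-\int\Delta\zeta\;\Xi\zeta=\int\chi|\nabla_X\zeta|^2-\frac n2+o(1).
\]
On the other hand, by \eqref{ap2}, \eqref{hardy} and \eqref{tail},
\[
-\int\Delta\zeta\;\Xi\zeta=\int\chi V_\ve\zeta\,\Xi\zeta+o(1)
=-\frac n2-\frac12\int\chi\,(X\cdot\nabla_XV_\ve)\,\zeta^2+o(1).
\]
Since $\ve\partial_\ve V_\ve=-2V_\ve-X\cdot\nabla_XV_\ve$, we conclude from
\eqref{ap2} that
\[
-\int B_\ve\zeta^2=2-2\int\chi|\nabla_X\zeta|^2+o(1)
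=2\int\chi|\nabla_S\zeta|^2+o(1).
\]
Now \eqref{tang} completes the proof.
\end{proof}

\subsection{The choice of the scale}

\begin{proposition}\label{p:nonres}
Let $M_1=3N+5+\mu$ and $M_0=2M_1+\mu$. Every interval $[\ve_0,2\ve_0]$ with
$\ve_0$ small contains a value $\ve$ such that
\begin{equation}\label{nonres}
\|\nabla\zeta\|_2\le\ve^{-M_0}\|L_\ve\zeta\|_*\qquad
\text{for all }\zeta\in\mathcal C .
\end{equation}
\end{proposition}

\begin{proof}
Suppose not. Put $J=\lceil\ve_0^{-N-1}\rceil$, $t=\ve_0^{M_1}$ and
$\ve_i=\ve_0e^{it}$ for $1\le i\le J$. Then $J^3t\le C\ve_0^{\mu+2}$. For each
$i$ there is $\zeta_i\in\mathcal C$ with $\|\nabla\zeta_i\|_2=1$ and
$\|L_{\ve_i}\zeta_i\|_*\le\ve_i^{M_0}$. By the symmetry of $\Delta$ and
\eqref{hardy},
\[
\Bigl|\int(\cV_{\ve_i}-\cV_{\ve_j})\zeta_i\zeta_j\Bigr|
=\Bigl|\int\bigl(\zeta_jL_{\ve_i}\zeta_i-\zeta_iL_{\ve_j}\zeta_j\bigr)\Bigr|\le Ct^2 .
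\]
Write $B=B_{\ve_0}$. By Taylor's formula,
$\cV_{\ve_i}-\cV_{\ve_j}=(i-j)tB+O(J^2t^2\rho^{-2})$ and
$B_{\ve_i}=B+O(Jt\rho^{-2})$. With Lemma~\ref{l:quasi} this gives
\[
\Bigl|\int B\zeta_i\zeta_j\Bigr|\le CJ^2t\quad(i\ne j),\qquad
-\int B\zeta_i^2\ge c .
\]
Let $\zeta=\sum c_i\zeta_i$ with $\sum c_i^2=1$. Then
$-\int B\zeta^2\ge c-CJ^3t\ge c/2$, so $\|\nabla\zeta\|_2\ge c'>0$ by
\eqref{hardy}. In particular the $\zeta_i$ are linearly independent.

Since $|\cV_{\ve_i}-\cV_{\ve_0}|\le CJt\rho^{-2}$, estimate \eqref{high} also
gives
\[
\|L_{\ve_0}\zeta\|_*\le CJ^{3/2}t\le\ve_0^{\mu+1}\|\nabla\zeta\|_2 .
\]
Lemma~\ref{l:quasi} now shows that $\|\nabla\zeta\|_2\le C\ve_0^{-1}\|\zeta\|_2$
on a $J$-dimensional subspace of $H^1_0(\Omega)$. By the min--max principle and
Weyl's law, $J\le C\ve_0^{-N}$. This is false for small $\ve_0$.
\end{proof}

\subsection{A right inverse with a polynomial bound}

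Fix $\delta'\in(-a,\delta)$, and then $q>N$ so large that $\delta'-k/q>-a$.

\begin{proposition}\label{p:inverse}
There is $M_2$, independent of $M$, such that for every small $\ve$ satisfying
\eqref{nonres} the operator $L_\ve$ has a right inverse
$Q_\ve:L^q_{\delta'-2}\to W^{2,q}_{\delta'}$ of norm at most $\ve^{-M_2}$.
\end{proposition}

\begin{proof}
By \eqref{nonres} and \eqref{high},
$\|\rho^{-\mu-1}\zeta\|_2\le C\ve^{-M_0}\|\rho^{1-\mu}L_\ve\zeta\|_2$ on
$\mathcal C$. By the Riesz representation theorem, each $f\in L^2_{\delta-2}$
determines linearly a function $v$ such that
\begin{equation}\label{L2}
\int vL_\ve\zeta=\int f\zeta\quad(\zeta\in\mathcal C),\qquad
\|v\|_{L^2_\delta}\le C\ve^{-M_0}\|f\|_{L^2_{\delta-2}} .
\end{equation}
Away from $S$, $v$ is a strong solution with zero boundary values. It remains
to pass from $L^2$ to $L^q$ near $S$.

Let $P$ be given by Lemma~\ref{l:local} with $\gamma=\delta'$, and let $\chi_1$
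be the corresponding cutoff. Below, $A$ denotes exponents that depend only on
$N,q,\delta,\delta'$. Take $f$ with $\|f\|_{L^q_{\delta'-2}}=1$, and put
$v_1=\chi_1Pf$. The remainder $f_1=f-L_\ve v_1$ is bounded in $L^q_{\delta'-2}$
and supported in $\{\rho\ge c_0\ve/2\}$. So \eqref{L2} gives $v_2$ with
$L_\ve v_2=f_1$ and $\|v_2\|_{L^2_\delta}\le C\ve^{-A}$.

For $t\ll\ve$ let $\eta_t$ be a cutoff equal to zero for $\rho\le t$ and to one
for $\rho\ge2t$. Then $L_\ve(\eta_tv_2)=f_1+g$, where $g=[\Delta,\eta_t]v_2$ is
supported in $\{t\le\rho\le2t\}$. Elliptic estimates on Whitney balls give
\[
\|g\|_{L^2_{\delta'-2}}\le Ct^{\delta-\delta'}\ve^{-A},\qquad
\|g\|_{L^q_{\delta'-2}}+\|\eta_tv_2\|_{W^{2,q}_{\delta'}}\le C(t\ve)^{-A}.
\]
Set $v=v_1+\eta_tv_2-\chi_1Pg$. Then $\|v\|_{W^{2,q}_{\delta'}}\le C(t\ve)^{-A}$
and
\[
L_\ve v=f-[\Delta,\chi_1]Pg .
\]
Near the support of $\nabla\chi_1$ the function $Pg$ solves the homogeneous
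equation. Elliptic estimates at scale $\ve$ and the $L^2$ bound for $P$ give
\[
\|[\Delta,\chi_1]Pg\|_{L^q_{\delta'-2}}\le C\ve^{-A}\|Pg\|_{L^2_{\delta'}(T)}
\le Ct^{\delta-\delta'}\ve^{-A}.
\]
If $t$ is a sufficiently high power of $\ve$, this is at most $\frac12$. A
Neumann series finishes the proof.
\end{proof}

\section{Completion of the gluing proof}\label{s:glue}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\mathcal E_n$ be the set of exponents without a regular cell. It has the
stated finiteness property by Proposition~\ref{p:generic}. For
$p\notin\mathcal E_n$, apply Proposition~\ref{p:approx} with $M=2M_2+b+2$, and
let $\ve$ be small and satisfy \eqref{nonres}. We seek $u=u_\ve+v$ with
\[
v=-Q_\ve\bigl(\Delta u_\ve+u_\ve^p+\mathcal N(v)\bigr),\qquad
\mathcal N(v)=(u_\ve+v)^p-u_\ve^p-pu_\ve^{p-1}v,
\]
in the ball $\|v\|_{W^{2,q}_{\delta'}}\le\ve^{M_2+b+1}$.

Put $c=\delta'-k/q+a\in(0,\sigma)$. Sobolev's inequality on Whitney balls and
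the boundary condition give
$|v|\le C\rho^{c-a}(d/\rho)\|v\|_{W^{2,q}_{\delta'}}$. Since
$\Gamma_\ve\ge C^{-1}\ve^b\rho^{-a}$, every $v$ in the ball satisfies
\begin{equation}\label{rel}
|v|\le C\ve^{M_2+1}\rho^c\,u_\ve\le\tfrac12u_\ve .
\end{equation}
Consequently
$|\mathcal N(v)-\mathcal N(\tilde v)|\le C\ve^{M_2+1}\rho^{-2}|v-\tilde v|$ for
$v,\tilde v$ in the ball, so $Q_\ve\mathcal N$ has Lipschitz constant $O(\ve)$.
By \eqref{ap1}, $\|Q_\ve(\Delta u_\ve+u_\ve^p)\|\le C\ve^{M_2+b+2}$. The
contraction principle yields a fixed point.

By \eqref{rel} the function $u$ is positive and satisfies \eqref{profile}.
Elliptic regularity gives
$u\in C^\infty(\Omega)\cap C^2(\overline\Omega\setminus S)$ and
$|\nabla u|\le C\rho^{-a-1}$. As $a<n-1$, both $u$ and $d\,u^p$ are integrable.
In Green's formula on $\{\rho>t\}$ the boundary terms are $O(t^{n-1-a})$, which
proves \eqref{vw}. Finally, $u\asymp\ve^b$ on compact subsets of $\Omega$.
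Letting $\ve\to0$ through the values given by Proposition~\ref{p:nonres}, we
obtain infinitely many solutions.
\end{proof}

\section{Singular sets at lower exponents}\label{s:low}

We now assume the hypotheses of Theorem~\ref{thm2}, so that $n-1<a<N-1$. Write
$K=\overline O$, with $O$ relatively open in $S$, and take
$\rho=\dist(\cdot,S)$. The numbers
\[
\tau=2-(n-1)(p-1),\qquad e=(N-1)(p-1)-2,\qquad \tau'=\min\{\tau,\tfrac12\}
\]
are positive. For a bounded function $g$ on $S$, let $P[g]$ now denote the
Poisson integral of $g$ times the surface measure of $S$. The Poisson kernel is
comparable to $d(x)|x-y|^{-N}$. Hence $\cP:=P[1]\asymp d\rho^{-n}$, and
\eqref{weight} gives
\begin{equation}\label{sub}
G[\cP^p]\le C\rho^{\tau'}\cP .
\end{equation}

\subsection{Concentrated boundary data}

For a function $W$ on $\Omega$ put
\[
[W]=\sup_{x\in\overline\Omega}\int_\Omega d(z)|x-z|^{1-N}|W(z)|\,dz .
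\]
The first part of the next lemma is a form of the $3G$ inequality; compare
\cite{kv}.

\begin{lemma}\label{l:kato}
\textup{(i)} If $H$ is a positive harmonic function, then
$G[\,|W|H\,]\le C[W]H$.

\textup{(ii)} One has $[\cP^{p-1}]<\infty$. If $|W_j|\le C\cP^{p-1}$ and
$W_j\to0$ pointwise, then $[W_j]\to0$.
\end{lemma}

\begin{proof}
(i) It is enough to treat the Poisson kernel $H$ with pole $y$. Use the first
bound in \eqref{green} if $|x-y|\le2|z-y|$, and the second otherwise. This gives
\[
G(x,z)H(z)/H(x)\le Cd(z)\bigl(|x-z|^{1-N}+|y-z|^{1-N}\bigr).
\]

(ii) We have $d\,\cP^{p-1}\le C\rho^{\tau-1}$. The region $|x-z|<t$ therefore
contributes at most $Ct^{\min\{\tau,1\}}$, uniformly in $x$. On the rest we use
dominated convergence.
\end{proof}

Let $\eta>0$ be a small constant, depending only on $\Omega,S,p$, to be fixed
below. For $y\in S$ and small $m>0$, define $r$ by $m=\eta r^{N-1-a}$. Let
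$g_{y,m}$ be the multiple of $\one_{S\cap B(y,r)}$ with integral $m$, and put
$H=P[g_{y,m}]$. Then $H\le Cmr^{-k}\cP$, and $H\asymp m\,d\,|x-y|^{-N}$ outside
$B(y,2r)$. It follows that
\begin{equation}\label{bump}
d\,H^{p-1}\le C\eta^{p-1}
\begin{cases}
r^{-\tau}\rho^{\tau-1}&\text{in }B(y,2r),\\
r^e|x-y|^{-1-e}&\text{outside }B(y,2r).
\end{cases}
\end{equation}
Summing over dyadic shells around $y$, we obtain
\begin{equation}\label{bump2}
[H^{p-1}]\le C\eta^{p-1},\qquad \int_\Omega d\,H^p\asymp\eta^{p-1}m,\qquad
\int_{|x-y|>t}d\,H^p\le Cm(r/t)^e
\end{equation}
for $t\ge2r$.

\begin{lemma}\label{l:bump}
For small $\eta$ there is $c_\eta>0$ with the following property. For all $y$
and all small $m$ there are $\lambda\in[\frac12,1-2c_\eta]$ and a function $w$
such that
\[
w=\lambda H+G[w^p],\qquad \lambda H\le w\le2\lambda H,\qquad
\lambda m+\int_\Omega d\,w^p=m .
\]
\end{lemma}

\begin{proof}
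By Lemma~\ref{l:kato}(i) and \eqref{bump2}, the equation is solvable for each
$\lambda\in[0,1]$ by contraction in the norm $\sup|w|/H$. The solution depends
continuously on $\lambda$ and satisfies the stated bounds. Moreover
$\int d\,w^p\asymp\lambda^p\eta^{p-1}m$. The intermediate value theorem gives
the required $\lambda$.
\end{proof}

\subsection{The replacement step}

Call $(u,g)$ a \emph{stable pair} if $g\ge0$ is bounded, nonzero and vanishes
outside $O$, if
\[
u=P[g]+G[u^p],\qquad 0<u\le C\cP,
\]
and if there is $0<h\le C\cP$ with $h-G[pu^{p-1}h]\ge c\cP$ for some $c>0$. By
monotone iteration we may then assume that $h=\cP+G[pu^{p-1}h]$. In that case
\eqref{sub} gives $\cP\le h\le(1+C\rho^{\tau'})\cP$. By Lemma~\ref{l:kato}, a
stable pair exists when $g$ is a small multiple of $\one_O$.

\begin{proposition}\label{p:step}
For every stable pair $(u,g)$ and every $\epsilon>0$ there is a stable pair
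$(u',g')$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\int_Sg'\le(1-c_\eta)\int_Sg$;
\item $|u'-u|\le\epsilon\cP$ wherever $\dist(\cdot,K)\ge\epsilon$;
\item $\int_\Omega d\,|u'^p-u^p|\le\int_Sg+\epsilon$;
\item there is a finite set in $\Omega$ on which $u'>1/\epsilon$ and whose
$\epsilon$-neighborhood contains $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
The symbol $o(1)$ refers to the limit $\ell\to0$. Constants may depend on
$(u,g)$, except for $C_0$, which depends only on $\Omega,S,p$.

\step{1}{The array.}
Let $\{y_i\}$ be a maximal $\ell$-separated subset of
$O_\ell=\{y\in O:\dist(y,S\setminus O)>\ell\}$. Partition $O_\ell$ into Borel
sets $Q_i\subset B(y_i,\ell)$, and put
\[
m_i=\int_{Q_i}g+\ell^{k+1}\le C\ell^k .
\]
Let $r_i,\lambda_i,w_i$ correspond to $(y_i,m_i)$ as in Lemma~\ref{l:bump}.
Since $N-1-a<k$, we have $r_i\le C\ell^{1+2c_1}$ for some $c_1>0$. Define
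\[
g'=\sum_i\lambda_ig_{y_i,m_i},\qquad \tilde u=G[u^p]+\sum_iw_i .
\]
Then $g'$ vanishes outside $O$. As $\sum m_i\to\int_Sg$, property (i) holds for
small $\ell$.

The kernel $G(x,z)/(d(x)d(z))$ extends continuously to
$\overline\Omega\times\overline\Omega$ off the diagonal. For
$z\in\partial\Omega$ it equals the Poisson kernel divided by $d(x)$. Thus
$w_i/d$ is the integral of this kernel against the sum of $\lambda_ig_{y_i,m_i}$
and $d\,w_i^p\,dz$, a measure of mass $m_i$. By \eqref{bump2}, all but a
fraction $o(1)$ of this mass lies in $B(y_i,\ell)$. At a fixed distance from
$K$ we have $w_i^p\le Cm_ir_i^e$. Hence
\begin{equation}\label{conv}
(\tilde u-u)/d=\Bigl(\sum_iw_i-P[g]\Bigr)\Big/d\longrightarrow0
\end{equation}
uniformly at any fixed distance from $K$.

\step{2}{Peaks and background.}
Let $B_i=B(y_i,\ell/4)$ and write $\tilde u=A+Z$, where
$A=\sum_iw_i\one_{B_i}$. Outside $B_i$ we have $w_i\le C\ell^kd\,|x-y_i|^{-N}$.
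Summing over $i$ and using \eqref{sub}, we get
\begin{equation}\label{Z}
0\le Z\le C\Bigl(\rho^{\tau'}+\frac{\rho^n}{(\ell+\rho)^n}\Bigr)\cP,\qquad
Z\to u\ \text{ pointwise in }\Omega .
\end{equation}
Put $t=\ell^{1+c_1}$ and $D=\bigcup_iB(y_i,t)$. We claim that
\begin{equation}\label{A}
[A^{p-1}\one_{\Omega\setminus D}]=o(1),\qquad
[A^{p-1}]\le C_0\eta^{p-1}+o(1).
\end{equation}
Because $k\le N-1$, the sum of $\ell^{N-1}|x-y_i|^{1-N}$ over the indices with
$|x-y_i|\ge\ell/2$ is $O(|\log\ell|)$, uniformly in $x$. At most one index is
left out of this sum. On $B_i\setminus D$, \eqref{bump} gives
$d\,A^{p-1}\le C\ell^{c_1e}|z-y_i|^{-1}$. So the first quantity in \eqref{A} is
$O(\ell^{c_1e}|\log\ell|)$. By \eqref{bump2},
$\int_{B(y_i,t)}d\,A^{p-1}\le Ct^{N-1}$. The part of $D$ near the distant
centers therefore contributes $O((t/\ell)^{N-1}|\log\ell|)$. The remaining
center contributes at most $C_0\eta^{p-1}$, by \eqref{bump2}. This proves
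\eqref{A}.

\step{3}{The error.}
We have $\tilde u=P[g']+G[u^p+\sum w_i^p]$. Let
$\mathcal R=|\tilde u^p-u^p-\sum w_i^p|$. Since $A$ vanishes for $\rho\ge\ell$,
\[
\mathcal R\le CA^{p-1}Z+CZ^p\one_{\{\rho<\ell\}}+|Z^p-u^p|
+\sum_iw_i^p\one_{\Omega\setminus B_i}.
\]
By \eqref{Z}, the quotient $Z/\cP$ is bounded, and it is $o(1)$ on $D$. So
$[A^{p-1}Z/\cP]=o(1)$ by \eqref{A}. The other three terms are at most $C\cP^p$
and tend to zero pointwise. Lemma~\ref{l:kato} now gives
\begin{equation}\label{err}
G\mathcal R\le o(1)\,\cP .
\end{equation}

\step{4}{Correction and stability.}
For small $\epsilon'>0$ put $W=p(\tilde u+\epsilon'h)^{p-1}$. Then
\[
W\le p2^{p-1}A^{p-1}+C\cP^{p-1}\one_{\{\rho<\ell\}}+p(Z+\epsilon'h)^{p-1}.
\]
For small $\ell$ we have $h\le2\cP$ on the support of $A$. By \eqref{Z},
\eqref{A} and Lemma~\ref{l:kato},
\[
G[Wh]\le G[pu^{p-1}h]
+\bigl(C_0\eta^{p-1}+C\epsilon'^{\min\{1,p-1\}}+o(1)\bigr)\cP .
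\]
We fix $\eta$ once and for all so that $C_0\eta^{p-1}\le\frac14$. Choosing
$\epsilon'$ and then $\ell$ small, we obtain
\begin{equation}\label{stab}
G[Wh]\le h-\tfrac12\cP .
\end{equation}
If $|v-\tilde u|\le\epsilon'h$, then \eqref{err} and \eqref{stab} give, for small
$\ell$,
\[
\bigl|P[g']+G[v_+^p]-\tilde u\bigr|\le G\mathcal R+\epsilon'G[Wh]\le\epsilon'h .
\]
Monotone iteration yields $u'=P[g']+G[u'^p]>0$ with
$|u'-\tilde u|\le\epsilon'h$. By \eqref{stab}, the pair $(u',g')$ is stable.

Property (ii) follows from \eqref{conv}. Next,
$|u'^p-u^p|\le\epsilon'Wh+\mathcal R+\sum w_i^p$. Since $d\le CG(x_0,\cdot)$
for a fixed $x_0\in\Omega$, estimates \eqref{err} and \eqref{stab} give
\[
\int_\Omega d\,|u'^p-u^p|\le C\epsilon'+o(1)+\sum_im_i,
\]
which proves (iii). At the point at distance $r_i$ from $y_i$ along the inner
normal, $u'\ge P[g']\ge c\eta r_i^{-a}$. These points give (iv).
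\end{proof}

\subsection{Proofs of Theorem~\ref{thm2} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Start from a stable pair $(u_0,g_0)$ and apply Proposition~\ref{p:step}
repeatedly, with parameters $\epsilon_j\le2^{-j}$. We take $\epsilon_j$ so small
that, by (ii), the $j$th step changes the solution by at most $2^{-j}$ on the
finite sets produced in (iv) at all earlier steps.

By (ii), the solutions $u_j$ converge locally uniformly in $\Omega$ to a
solution $u$ of $\Delta u+u^p=0$. By (i), $\int_Sg_j$ tends to zero
geometrically. So $d\,u_j^p\to d\,u^p$ in $L^1(\Omega)$ by (iii), and
$u=G[u^p]$. This identity implies \eqref{vw}. By (iv) and the choice of
$\epsilon_j$, the function $u$ is unbounded near every point of $K$. In
particular $u>0$.

Near a boundary point outside $K$, property (ii) gives
$u\le C\cP\le C\rho^{1-n}$. If $u\le C\rho^\gamma$ near such a point, with
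$1-n\le\gamma<0$, then $u^p\le C\rho^{\gamma+\tau'-2}$ there. So \eqref{weight}
gives $u\le C\rho^{\gamma+\tau'}$ in a smaller neighborhood. After finitely many
repetitions $u$ is locally bounded. Elliptic regularity then gives
$u\in C^2(\overline\Omega\setminus K)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For (i), the range $p<p_N^-$ is excluded by \cite{bt,qs}, and the case
$p=p_N^-$ is \cite[Theorem~1.1]{dmp}. For $p>p_N^-$ apply Theorem~\ref{thm2}
with $S=\partial\Omega$. For (ii), put $n=N-k$. Use Theorem~\ref{thm2} with
$K=S$ if $p<p_n^-$, use \cite[Theorem~1.2]{dmp} if $p=p_n^-$, and use
Theorem~\ref{thm1} if $p>p_n^-$.
\end{proof}

\end{document}
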